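\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\items}{\mathcal{M}}
\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\bF}{\overline{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Approximately Optimal Bundling Against Single-Item Competitors:\\
A Benchmark, Simple Menus, and Inapproximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
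A principal commits to a menu of bundles for an additive buyer with independent values, and one competitor per item then posts a price. Babaioff, Cai and Lucier introduced this model and showed that the grand bundle is approximately optimal in price-sensitive markets of high variance. They asked how to construct an approximately optimal menu for general distributions.

We show that this cannot be done in polynomial time, for any approximation factor, unless $\mathsf{P}=\mathsf{NP}$. Even with two values per item, it is NP-hard to distinguish markets where one bundle earns a constant fraction of the welfare in every equilibrium from markets where every menu has an equilibrium with zero revenue. Finding a menu with positive revenue is also NP-hard.

We then determine the optimal revenue up to a constant factor for a broad class of markets, with no condition on variance. An explicit quantity, the \emph{contestable welfare}, bounds the optimal revenue for all independent distributions, up to a factor of $30$. List prices with discounts on bundles of constant size earn a constant fraction of it in every equilibrium, provided that each item's value has a single scale and is positive with probability at most $1/3$. For items that are wanted more often, under a mild uncertainty condition, the guarantee loses only the contribution of one item.
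\end{abstract}

\section{Introduction}

A monopolist does not need a complicated menu. If the buyer's values are additive and independent, the better of item pricing and grand-bundle pricing earns a constant fraction of the optimal revenue, whatever the distributions are \cite{BILW14}. Babaioff, Cai and Lucier \cite{BCL24} asked how much of this theory survives competition. In their model a principal commits to a deterministic menu over $m$ items. Then $m$ item sellers, one for each item, post prices. A menu is judged by its revenue in the worst mixed Nash equilibrium among the item sellers. Item pricing alone earns nothing, because every price is undercut.

Let $r_i$ be the highest monopoly price of item $i$, and let $V_i=\min\{v_i,r_i\}$ be its truncated value. It is shown in \cite{BCL24} that the optimal revenue $\opt$ is at most the truncated welfare $\sum_i\E[V_i]$. The grand bundle earns a third of this amount if the distributions are price-sensitive and the standard deviation of $\sum_iV_i$ is much larger than every $r_i$. Outside that regime the bound can be far too high, and the grand bundle can lose a factor of $\Omega(m)$. We take up the main problem left open there:
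\emph{What determines the optimal revenue in general, and can an approximately optimal menu be constructed efficiently?}

We give a benchmark and a matching construction for a broad class of markets, and we prove that no efficient construction works for all markets unless $\mathsf{P}=\mathsf{NP}$.

The benchmark comes from the way an item seller defends a sale worth $t$. He can cut his price by $d$, and then, roughly speaking, he is at risk only if some other item is worth more than $d$. Accordingly we define
\begin{equation}\label{eq:phi}
\Phi=\sum_i\Phi_i,\qquad
\Phi_i=\E_{t\sim V_i}\Big[\min_{d\ge0}\Big(d+t\cdot\Prob\big[\max_{j\ne i}V_j>d\big]\Big)\Big],
\end{equation}
and call $\Phi$ the \emph{contestable welfare}. It never exceeds the truncated welfare, and it is zero when there is only one item.

\begin{theorem}\label{thm:intro-upper}
For all independent value distributions, $\opt\le30\,\Phi$.
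\end{theorem}

The menus that match this bound are \emph{catalogs}. Items have list prices and are grouped into departments. In each department the buyer may also take one discounted package of constant size. Often every package is a pair in which the cheaper item is free.

Our guarantee is for \emph{$\gamma$-admissible} distributions, which satisfy two conditions (Definition~\ref{def:adm}). First, the value has a single scale: given that it is positive, it reaches $r_i$ with probability at least $\gamma$. Second, demand is uncertain: no nearly optimal price sells with probability above $1-\gamma$. Both conditions concern one item at a time. The scales of the items and the probabilities that they are wanted may differ arbitrarily.

\begin{theorem}[Informal]\label{thm:intro-lower}
Fix $\gamma$, and suppose that all distributions are $\gamma$-admissible. One can compute in polynomial time a catalog that earns at least $\gamma^{O(1)}\Phi-\max_i\Phi_i$ in every equilibrium. If $\Prob[v_i>0]\le1/3$ for all $i$, it earns at least $\gamma^{O(1)}\Phi$, and hence $\opt=\Theta(\Phi)$.
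\end{theorem}

The second statement holds for any number of items and any variance. It includes markets in which the buyer almost never wants two items at once. The guarantee uses only the fact that item sellers avoid strictly dominated prices, so it also holds in every correlated equilibrium.

Our main negative result is that the restriction on the distributions cannot be removed, by this construction or by any other efficient one.

\begin{theorem}\label{thm:intro-hard}
For markets with two possible values per item, it is NP-hard to distinguish between the following cases.
\begin{enumerate}[(a)]
\item Some menu consisting of one bundle earns at least $1/25$ of the expected welfare in every equilibrium.
\item $\opt=0$.
\end{enumerate}
Moreover, unless $\mathsf{P}=\mathsf{NP}$, no polynomial-time algorithm finds a menu with positive revenue in every market of type (a). This holds for any representation of menus that lets the buyer find a best purchase in polynomial time.
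\end{theorem}

So no efficiently computable benchmark approximates $\opt$ on all markets, within any factor. The menu in case (a) is a partition menu, so the best partition menu cannot be approximated either. This answers the algorithmic question about partition menus in \cite{BCL24}. For a monopolist, the same problem has a polynomial-time approximation scheme \cite{Rub16}.

\medskip\noindent\textbf{Proof Techniques.}
For Theorem~\ref{thm:intro-upper}, the difficulty is that a complex menu might profit from rare coincidences among many small items. We use a resampling argument to show that, in that case, a modest price cut would halve the probability that the item seller loses his sale. At equilibrium such coincidences are therefore worth little.

For Theorem~\ref{thm:intro-lower}, we arrange that each item seller rarely loses a sale when he matches the list price. Deep price cuts are then strictly dominated, and we make each discount larger than the cuts that remain.

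Theorem~\ref{thm:intro-hard} requires an equilibrium with zero revenue for \emph{every} menu. We construct two candidates. In one, all sellers lower their prices until the principal is shut out. In the other, one large seller gives way by himself. The first candidate fails only if the menu contains a bundle of large enough total weight. The second fails only if the weight of the same bundle is small enough. A menu that defeats both reveals a solution to a subset-sum instance.

\medskip\noindent\textbf{Scope.}
The constants in Theorem~\ref{thm:intro-lower} are large, and in the high-variance regime the factor $1/3$ of \cite{BCL24} is much better. Theorem~\ref{thm:intro-hard} is NP-hardness in the ordinary sense, with values and probabilities written in binary.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:model} gives the model. Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:hard} prove the three theorems in order, and Section~\ref{sec:hard} can be read directly after Section~\ref{sec:model}. The appendices contain the remaining proofs.

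\subsection*{Additional Related Work}

\textbf{Selling Several Items as a Monopolist.}
The approximation theory for an additive buyer was developed in \cite{HN17,LY13,BILW14,CDW16}. We borrow from it the idea of treating the buyer's most valuable item separately from the rest. Exact optimization is $\#\mathsf{P}$-hard for both randomized \cite{DDT14} and deterministic \cite{CMPY18} mechanisms, but a constant approximation is always easy to find.

\textbf{Competing Sellers.}
Bundling against single-product rivals is a classical subject in industrial organization \cite{Whi90,Nal04}. The work closest to ours is \cite{BCL24}. We use its threshold description of an item seller's demand. Our Lemma~\ref{lem:floor} generalizes its observation that undercutting a bundle of two rarely wanted items does not pay. Babaioff, Nisan and Paes Leme \cite{BNP14} showed that, under complete information, maximal price vectors at which all items sell are equilibria. This idea is the starting point of Section~\ref{sec:no}, where the buyer's private information creates further deviations. Lucier and Saxena \cite{LS25} and Babaioff, Grofman, Lucier and Saxena \cite{BGLS26} study a leader with one good who faces one follower and may offer lotteries. Lotteries give the leader positive revenue even with one item, so Theorem~\ref{thm:intro-upper} is specific to deterministic menus.

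\section{Model and Preliminaries}\label{sec:model}

We use the model of \cite{BCL24}. There is a set $\items$ of $m$ items, and one additive buyer has independent values $v_i\ge0$. Write
\[
\bF_i(z)=\Prob[v_i\ge z],\qquad R_i(z)=z\bF_i(z),\qquad a_i=\Prob[v_i>0].
\]
We assume that $a_i>0$ and that $R_i(z)\to0$ as $z\to\infty$. Since $R_i$ is upper semicontinuous, it has a largest maximizer $r_i>0$. For a vector $x$ and a set $T$ we write $x(T)=\sum_{i\in T}x_i$. A maximum over an empty set of items is $0$. All sellers have zero cost and maximize expected revenue.

\paragraph{Market Timing}
\begin{enumerate}
\item The principal commits to a menu $p:2^{\items}\to[0,\infty]$ with $p(\emptyset)=0$.
\item The item sellers simultaneously choose prices $q_i$ from the grid $\{0,\eps,2\eps,\dots\}$.
\item The buyer learns $v$. She buys one set $T$ from the principal and any items she likes from the item sellers, maximizing value minus payments. She breaks ties first toward paying the principal less, then toward buying more items from the item sellers, and then by any fixed rule.
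\end{enumerate}

\paragraph{The Game and Equilibrium Concepts}
A menu induces a game among the item sellers. The grid is meant to be arbitrarily fine. We let $\rev(p)$ be the limit inferior, as $\eps\to0$, of the infimum of the principal's expected revenue over mixed Nash equilibria. We put $\opt=\sup_p\rev(p)$.

Let $x_i=\min\{v_i,q_i\}$. The buyer's utility from choosing $T$ is $\sum_i(v_i-x_i)+x(T)-p(T)$, so she maximizes the \emph{surplus} $x(T)-p(T)$. A seller with $q_i>0$ sells exactly when $v_i\ge q_i$ and $i\notin T$. Define
\[
p_i=\min_{T\ni i}p(T),\qquad
\theta_i=\max_{T\not\ni i}\big(x(T)-p(T)\big)-\max_{T\ni i}\big(x(T\setminus i)-p(T)\big).
\]
The threshold $\theta_i$ depends only on $x_{-i}$. The chosen set contains $i$ if $x_i>\theta_i$, and omits $i$ if $x_i<\theta_i$. If $p_i<\infty$, both maxima are nondecreasing and $1$-Lipschitz in each $x_j$. So $\theta_i$ is $1$-Lipschitz in each $x_j$, and
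\begin{equation}\label{eq:lip}
|\theta_i-p_i|\le\sum_{j\ne i}x_j .
\end{equation}
The payoff $u_i(z)$ of seller $i$ at price $z$ satisfies
$R_i(z)\Prob[\theta_i>z]\le u_i(z)\le R_i(z)\Prob[\theta_i\ge z]$. Hence, whatever the other sellers do,
\begin{equation}\label{eq:dom}
z<z'\ \text{ and }\ R_i(z)\ge R_i(z')\quad\Longrightarrow\quad u_i(z)\ge u_i(z').
\end{equation}

Let $r_i^\eps$ be the largest maximizer of $R_i$ on the grid. Call an equilibrium \emph{bounded} if each seller $i$ uses only prices up to $r_i^\eps$. The game restricted to these prices is finite, and by \eqref{eq:dom} its equilibria are equilibria of the full game. So bounded equilibria exist. Since $R_i(r_i^\eps)\ge R_i(r_i)-\eps$, upper semicontinuity gives $\limsup_{\eps\to0}r_i^\eps\le r_i$.

\section{Bounding the Principal's Revenue by the Contestable Welfare}\label{sec:upper}

For a nonnegative random variable $Y$ and a number $t\ge0$, put
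\[
\kappa_Y(t)=\min_{d\ge0}\big(d+t\,\Prob[Y>d]\big).
\]
The minimum is attained by lower semicontinuity, and $\kappa_Y$ depends only on the distribution of $Y$. Thus $\Phi_i=\E[\kappa_Y(V_i)]$ for $Y=\max_{j\ne i}V_j$. We write $\Phi(S)$ for the contestable welfare of the market containing only the items in $S$.

\begin{claim}\label{cl:kappa}
\begin{enumerate}[(a)]
\item $\kappa_Y(t)$ is nondecreasing in $t$ and in $Y$. For $c\ge1$ we have $\kappa_Y(ct)\le\kappa_{cY}(ct)=c\,\kappa_Y(t)$.
\item $\E[\min\{t,Y\}]\le\kappa_Y(t)\le t$. If $Y\le y$ always, then $\kappa_Y(t)\le y$.
\item $\kappa_{\max\{Y,Y'\}}(t)\le\kappa_Y(t)+\kappa_{Y'}(t)$.
\end{enumerate}
\end{claim}
\begin{proof}
Part (a) follows from the definition. For (b), use $\min\{t,Y\}\le d+t\ind[Y>d]$ for the lower bound, and $d=0$ or $d=y$ for the upper bounds. For (c), use the larger of the two minimizers.
\end{proof}

The next statement implies Theorem~\ref{thm:intro-upper}.

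\begin{theorem}\label{thm:upper}
In every bounded equilibrium of every menu, the principal's revenue is at most $30\Phi+o(1)$ as $\eps\to0$. The error term does not depend on the menu or the equilibrium.
\end{theorem}

Fix a menu and a bounded equilibrium. Take $\eps$ small enough that $\bF_i(r_i^\eps)>0$ for all $i$. The variables $x_i$ are independent. Let
\[
X_i=\sum_{j\ne i}x_j,\qquad M_i=\max_{j\ne i}x_j,\qquad k_i=\kappa_{M_i},\qquad \Phi^x=\sum_i\E[k_i(x_i)],
\]
and let $\Gamma=\E[\sum_jx_j-\max_jx_j]$. By Claim~\ref{cl:kappa}(b), $\Gamma\le\sum_i\E[\min\{x_i,M_i\}]\le\Phi^x$. Also $\E[X_i-M_i]\le\Gamma$, so for every $t\ge0$,
\begin{equation}\label{eq:markov}
t\,\Prob[X_i\ge t]\le\E[\min\{t,X_i\}]\le k_i(t)+\Gamma .
\end{equation}

\subsection{The Buyer's Payment}

\begin{claim}\label{cl:pay}
The principal's revenue is at most $2\Gamma+\sum_iL_i$, where $T$ is the set bought from her and
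\[
L_i=\E\big[\min\{q_i,p_i\}\cdot\ind[i\in T,\ x_i>p_i/2]\big].
\]
\end{claim}
\begin{proof}
Fix a realization, and let $i$ maximize $x_i$, so that $X_i=\sum_jx_j-\max_jx_j$. The buyer's surplus is at least $\max\{0,x_i-p_i\}$. Hence $p(T)\le X_i$ if $i\notin T$, and $p(T)\le X_i+\min\{x_i,p_i\}$ if $i\in T$. If $i\in T$ and $x_i\le p_i/2$, then $2x_i\le p(T)\le X_i+x_i$, which gives $p(T)\le2X_i$. Now take expectations.
\end{proof}

\subsection{The Effect of a Price Cut}

The next lemma bounds the lower tail of the threshold for every menu. Up to the chance that another item exceeds $d$, a price cut of $2(d+\Gamma)$ halves the probability of losing the sale.

\begin{lemma}\label{lem:halve}
Let $y\le p_i<\infty$ and $d\ge0$, and put $s=2(d+\Gamma)$. Then
\[
\Prob[\theta_i<y-s]\le\tfrac12\Prob[\theta_i<y]+\tfrac32\Prob[M_i>d].
\]
\end{lemma}
\begin{proof}
For $j\ne i$ let $\tilde x_j=\min\{x_j,d\}$, and let $\tilde\theta$ be the threshold computed from $\tilde x$. It equals $\theta_i$ unless $M_i>d$. So it suffices to show that $\Prob[\tilde\theta<y-s]\le\frac12\Prob[\tilde\theta<y]$. If $s=0$, then $\tilde\theta=p_i$ and the left side is zero. Assume $s>0$.

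Let $\tilde\theta^{(j)}$ be the threshold after $\tilde x_j$ is replaced by an independent copy. It has the same distribution as $\tilde\theta$, is independent of $\tilde x_j$, and differs from $\tilde\theta$ by at most $d\le s$. By \eqref{eq:lip}, the event $\tilde\theta<y-s$ implies $\sum_{j\ne i}\tilde x_j>s$. Therefore
\[
s\,\Prob[\tilde\theta<y-s]
\le\sum_{j\ne i}\E\big[\tilde x_j\ind[\tilde\theta<y-s]\big]
\le\sum_{j\ne i}\E\big[\tilde x_j\ind[\tilde\theta^{(j)}<y]\big]
=\Prob[\tilde\theta<y]\sum_{j\ne i}\E[\tilde x_j].
\]
Finally, $\sum_{j\ne i}\E[\tilde x_j]\le d+\E[X_i-M_i]\le s/2$.
\end{proof}

\subsection{Proof of the Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $p_i\in\{0,\infty\}$ then $L_i=0$. Fix any other $i$, and put $c=p_i/2$ and $k=k_i$. If $\Prob[M_i>c]\ge1/2$, then $k(c)\ge c/2$, and so $L_i\le4\E[k(x_i)]$. Otherwise call $i$ \emph{isolated}. For isolated $i$ we will prove
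\begin{equation}\label{eq:Li}
L_i\le16\,\E[k(x_i)]+6\Gamma\,\Prob[x_i>c]+2\eps .
\end{equation}
It suffices to prove this conditional on $q_i=q$, for each $q>c$ in the support of seller $i$. Put $y=\min\{q,p_i\}$ and $f=\Prob[v_i>c]$. Let $G$ be the probability that he sells at price $q$, given $v_i\ge q$.

For any $z>0$, he could deviate to the largest grid price strictly below $z$. Hence
\begin{equation}\label{eq:dev}
\bF_i(q)\,qG\ge\bF_i(z)\big(z\,\Prob[\theta_i\ge z]-\eps\big).
\end{equation}
If $q>p_i$, then $G\le\Prob[X_i\ge q-p_i]$ by \eqref{eq:lip}. So in all cases \eqref{eq:markov} gives
\begin{equation}\label{eq:over}
(q-y)G\le k(q)+\Gamma .
\end{equation}

\emph{Case 1: $q>4c$.} Here $q\le2(q-y)$, so $qG\le2(k(q)+\Gamma)$. By \eqref{eq:lip} and \eqref{eq:markov}, $c\,\Prob[\theta_i<c]\le k(c)+\Gamma$. Applying \eqref{eq:dev} with $z=c$, and using $\bF_i(c)\ge f$, we get
\[
fc\le f\,(k(c)+\Gamma+\eps)+2\bF_i(q)\,(k(q)+\Gamma).
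\]
The conditional value of $L_i$ is at most $2fc$. Both $fk(c)$ and $\bF_i(q)k(q)$ are at most $\E[k(x_i)\mid q_i=q]$, and $\bF_i(q)\le f$. This gives \eqref{eq:Li}.

\emph{Case 2: $q\le4c$.} Put $\pi=1-G$, and note that $\Prob[\theta_i<q]\le\pi$. The probability that $i\in T$ is at most $\pi$ given $v_i\ge q$, and also given any value $v_i<q$. So the conditional value of $L_i$ is at most $fy\pi$.

Choose $d$ so that $k(y)=d+y\beta$ with $\beta=\Prob[M_i>d]$, and let $s=2(d+\Gamma)$. We have
\[
qG\ge y-s-y\,\Prob[\theta_i<y-s]-\eps .
\]
This is trivial if $y\le s$, and otherwise it follows from \eqref{eq:dev} with $z=y-s\le q$. By Lemma~\ref{lem:halve} and \eqref{eq:over},
\[
y\pi=y-qG+(q-y)G\le s+\tfrac12y\pi+\tfrac32y\beta+\eps+k(q)+\Gamma .
\]
Rearranging, and using $y\le2c$ and $q\le4c$,
\[
y\pi\le4k(y)+2k(q)+6\Gamma+2\eps\le16k(c)+6\Gamma+2\eps .
\]
Multiplying by $f$ gives \eqref{eq:Li}.

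For isolated $i$, independence gives $\Prob[x_i>p_i/2]\le2\Prob[x_i>p_i/2\ge M_i]$. The events on the right are disjoint for different $i$. Summing over $i$ and using Claim~\ref{cl:pay}, the revenue is at most
\[
2\Gamma+16\Phi^x+12\Gamma+2m\eps\le30\Phi^x+2m\eps .
\]
In a bounded equilibrium $x_i\le(1+o(1))V_i$ for all $i$. So $\Phi^x\le(1+o(1))\Phi$ by Claim~\ref{cl:kappa}(a).
\end{proof}

\section{Approximating Optimal Revenue via Discounts on Small Bundles}\label{sec:lower}

We first state the conditions on the distributions and describe the menus.

\begin{definition}[Admissibility]\label{def:adm}
Let $0<\gamma\le1/2$. The distribution of item $i$ is \emph{$\gamma$-admissible} if
\begin{enumerate}
\item[(A1)] $\bF_i(r_i)\ge\gamma a_i$, and
\item[(A2)] every price $z$ with $\bF_i(z)>1-\gamma$ has $R_i(z)\le(1-\gamma)R_i(r_i)$.
\end{enumerate}
\end{definition}

Condition (A2) holds automatically if $a_i\le1-\gamma$.

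\begin{definition}[Catalog]
A \emph{catalog} consists of disjoint sets of items, called \emph{departments}. Each item $i$ in a department has a \emph{list price} $P_i$. Each department has a family of \emph{packages}, which are subsets $e$ of it with prices $p_e$. The buyer may take any listed items at their list prices, and at most one package from each department. The menu price $p(T)$ is the least cost of such a purchase containing $T$.
\end{definition}

\begin{theorem}\label{thm:lower}
There is an absolute constant $C_0$ with the following property. If all distributions are $\gamma$-admissible, there is a catalog $p$ with $O(m^2)$ packages, each of size $O(\gamma^{-1}\log\gamma^{-1})$, such that
\begin{enumerate}[(i)]
\item $\rev(p)\ge\gamma^{C_0}\Phi$ if $a_i\le1/3$ for all $i$, and in this case all packages are pairs;
\item $\rev(p)\ge\gamma^{C_0}\Phi-\max_i\Phi_i$ in general.
\end{enumerate}
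For small $\eps$ these bounds hold at every profile of prices that are not strictly dominated. For fixed rational $\gamma$ and explicitly given finite distributions, the catalog can be computed in polynomial time.
\end{theorem}

\subsection{Implications}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together determine the optimal revenue.

\begin{corollary}
Fix $\gamma$ and suppose that all distributions are $\gamma$-admissible. If $a_i\le1/3$ for all $i$, or if $\max_i\Phi_i\le\gamma^{C_0}\Phi/2$, then $\opt=\Theta(\Phi)$ and a catalog is a constant approximation. The best bounded equilibrium of any menu earns only a constant factor more than the worst equilibrium of this catalog.
\end{corollary}

Some additive loss in part (ii) is unavoidable; see Remark~\ref{rem:loss}. The following distributions are admissible.
\begin{enumerate}
\item A value that equals $h_i$ with probability $a_i\le1/2$, and is otherwise zero, with $\gamma=1/2$.
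\item A value that is zero with probability at least $\gamma$, and otherwise has an arbitrary distribution on $[\gamma h_i,h_i]$.
\item A value that is zero with probability at least $\gamma\le1/e$, and otherwise has a continuous distribution with monotone hazard rate. Such a distribution sells with probability at least $1/e$ at its monopoly price \cite{HMS08}.
\item The uniform distribution on $[0,h_i]$ and every exponential distribution, with $\gamma=1/4$.
\end{enumerate}

For an example, take the markets of \cite[Section~5]{BCL24}, where the grand bundle fails. Each of the two items in the $j$th pair is worth $\xi_j^{-2}$ with probability $\xi_j$ and is otherwise worthless, where $\xi_{j+1}=\xi_j^3$. Suppose $\xi_1\le1/3$. Taking $d$ to be the high value of the previous pair ($d=0$ for the first pair) shows that $\Phi_i\le3$. Claim~\ref{cl:kappa}(b) shows that $\Phi_i\ge1$. So $\opt=\Theta(m)$, whereas the truncated welfare is doubly exponential in $m$.

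\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Price Floors.}
Fix a catalog and put $y_i=\min\{v_i,q_i,P_i\}$. Compared with taking no package, taking $e$ changes the buyer's utility by its \emph{gain} $y(e)-p_e$. So in each department she takes a package of largest gain if that gain is positive. She never takes a package of negative gain.

Call a price $P$ \emph{$\lambda$-steep} for item $i$ if $R_i(P)>0$ and $R_i(z)\le R_i(P)\big(1-\lambda(1-z/P)\big)$ for all $z\in[0,P]$. If $P_i$ is $\lambda_i$-steep, define
\[
\pi_i=\Prob\Big[\text{some package $e\ni i$ has } P_i+\sum_{j\in e\setminus i}\min\{v_j,P_j\}>p_e\Big],
\qquad c_i=\frac{\pi_iP_i}{\lambda_i}.
\]

\begin{lemma}\label{lem:floor}
Every price below the \emph{floor} $P_i-c_i-\eps/\lambda_i$ is strictly dominated for seller $i$.
\end{lemma}
\begin{proof}
Let him post the largest grid price strictly below $P_i$. Outside the event defining $\pi_i$, every package containing $i$ has negative gain, whatever the others charge. So he earns at least $(P_i-\eps)\bF_i(P_i)(1-\pi_i)\ge R_i(P_i)(1-\pi_i-\eps/P_i)$. A price $z$ below the floor earns at most $R_i(z)$, which is strictly less by steepness.
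\end{proof}

We say that a department \emph{secures} $U$ if, for small $\eps$, the expected payment for its packages is at least $U$ whenever its sellers respect their floors. Floors and package choices depend only on the department itself. So the amounts secured by different departments add up.

\paragraph{Three Kinds of Departments.}
Put $\alpha=\gamma^2/200$ and $b=\gamma\alpha$. Call item $i$ \emph{niche} if $a_i\le\alpha$, and \emph{popular} otherwise. A popular item has $\bF_i(r_i)\ge b$. The next three lemmas are proved in Appendix~\ref{app:lower}, by constructions that take polynomial time for fixed $\gamma$.

The first lemma handles items at arbitrarily different scales. It offers an expensive item together with any one of several cheaper ones. The partners are chosen to be rare enough that undercutting the offer does not pay.

\begin{lemma}\label{lem:pairs}
Let $S$ consist of niche items whose $a_i$ sum to at most $3\alpha$, and possibly one popular item with $a_i\le1/3$. Some department on $S$, all of whose packages are pairs, secures $\gamma^6\Phi(S)/656$.
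\end{lemma}

\begin{lemma}\label{lem:two}
Let $i$ and $j$ be popular items with $a_i,a_j\le1/3$. Some department on $\{i,j\}$ secures $\gamma^8b^2\min\{r_i,r_j\}$.
\end{lemma}

\begin{lemma}\label{lem:group}
There is an integer $n_\gamma=O(\gamma^{-1}\log\gamma^{-1})$ with the following property. On any $n_\gamma$ popular items with $r/2<r_i\le r$, some department with one package secures $\gamma^{O(1)}r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $U\lesssim U'$ for $U\le\gamma^{-O(1)}U'$.

\emph{Niche items.} Sort them by decreasing $r_i$ and cut the list into blocks $D_0,\dots,D_t$, closing a block as soon as $a(D_s)\ge2\alpha$. Every block has $a(D_s)\le3\alpha$. For $s<t$, let $\rho_s=\min_{i\in D_s}r_i$. For each $i\in D_s$, some other $j\in D_s$ has $V_j\ge\rho_s$ with probability at least $1-e^{-b}\ge b/2$. So Claim~\ref{cl:kappa}(b) gives
\[
\Phi(D_s)\ge\sum_{i\in D_s}\gamma a_i\cdot\rho_s\,b/2\ge b^2\rho_s .
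\]
Every item after $D_s$ has $r_j\le\rho_s$. Hence, for $D'=D_1\cup\dots\cup D_t$,
\begin{equation}\label{eq:niche}
\max_{j\in D'}r_j+\sum_{j\in D'}a_jr_j\ \lesssim\ \sum_{s}\Phi(D_s).
\end{equation}

\emph{Popular items.} Let $o$ be a popular item with the largest $r_i$; if there is none, omit all terms involving $o$ below. Let $Q$ be the set of the other popular items, and let $r'=\max_{j\in Q}r_j$. Divide $Q$ into classes according to the interval $(2^{-k-1}r',2^{-k}r']$ that contains $r_j$.

In case (i), split each class into pairs and apply Lemma~\ref{lem:two}. In case (ii), split it into groups of $n_\gamma$ and apply Lemma~\ref{lem:group}. At most $n_\gamma$ items are left over in each class, and they are not offered. Their monopoly prices sum to at most $2n_\gamma r'$. So the total $U_Q$ secured by these departments satisfies
\begin{equation}\label{eq:popular}
\sum_{j\in Q}r_j\lesssim U_Q+r'.
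\end{equation}

\emph{Splitting the benchmark.} Let $D^+=D_0\cup\{o\}$, so that $a(D^+)\le2$. By Claim~\ref{cl:kappa}(b) and (c),
\[
\Phi\le\Phi(D^+)+2\max_{j\notin D^+}r_j+\sum_{j\notin D^+}a_jr_j .
\]
Combining this with \eqref{eq:niche}, \eqref{eq:popular} and $\Phi(D_0)\le\Phi(D^+)$ gives
\begin{equation}\label{eq:split}
\Phi\ \lesssim\ \Phi(D^+)+\sum_{s\ge1}\Phi(D_s)+U_Q+r'.
\end{equation}

\emph{Case (i).} Apply Lemma~\ref{lem:pairs} to $D^+,D_1,\dots,D_t$, and add the departments on $Q$. This catalog secures a $\gamma^{O(1)}$ fraction of the first three terms of \eqref{eq:split}. If $Q\ne\emptyset$, form a second catalog by applying Lemma~\ref{lem:two} to $o$ and an item of $Q$ attaining $r'$. It secures a $\gamma^{O(1)}$ fraction of the last term. Both guarantees are explicit, and we take the catalog with the larger one.

\emph{Case (ii).} Apply Lemma~\ref{lem:pairs} to $D_0,D_1,\dots,D_t$, and add the departments on $Q$. By Claim~\ref{cl:kappa}(b),
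$\Phi_o\ge b\,\E[\min\{r_o,\max_{j\ne o}V_j\}]$. In particular $r'\le\Phi_o/b^2$. For each $i\in D_0$, all other items of $D_0$ are worth zero with probability at least $1/2$. Therefore
\[
\sum_{i\in D_0}\E[\min\{V_i,r_o\}]\le2\,\E\big[\min\{r_o,\max_{i\in D_0}V_i\}\big]\le2\Phi_o/b .
\]
Claim~\ref{cl:kappa} now gives $\Phi(D^+)\le\Phi(D_0)+\Phi_o+2\Phi_o/b$. By \eqref{eq:split}, $\Phi\lesssim U+\Phi_o$, where $U$ is the amount secured by the catalog.
\end{proof}

\section{Optimal Revenue is Inapproximable for General Distributions}\label{sec:hard}

We now prove Theorem~\ref{thm:intro-hard}. We reduce from the following problem. The input consists of nonnegative integers $w_1,\dots,w_n$ with $n=2K\ge2$ and sum $\Sigma$, and an integer $0\le W\le\Sigma$. A \emph{solution} is a set $S\subseteq[n]$ with $|S|=K$ and $w(S)=W$. Deciding whether a solution exists is NP-hard: append $K$ zeros to a subset-sum instance with $K$ numbers \cite{Kar72}.

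The market has two large items and $n$ small ones. Each large seller is almost indifferent between a low price that sells surely and a high price that exposes him to the principal's bundle. The balance is tipped by the tiny probability that all small items in the bundle have low values. We encode $w_k$ twice, in the values of small item $k$ and in the probability of its low value.

Set
\[
N=100n(\Sigma+1)^2,\qquad N_k=N+w_k,\qquad L=KN+W,\qquad H=14L-8,
\]
\[
\delta=2^{-n}N^{-4},\qquad \delta_k=\delta\Big(1-\frac{w_k}{N}\Big),\qquad
\tau=\delta^K\Big(1-\frac{W+1/2}{N}\Big).
\]
Item $i$ has its high value $h_i$ with probability $\phi_i$, and its low value $\ell_i$ otherwise:
\[
\begin{array}{l|ccc}
 & h_i & \ell_i & \phi_i\\\hline
\text{large items }A,B & H & \ell=(3+\tau)H/16 & 1/4\\
\text{small item }k\in[n] & 16N_k & 8N_k & 1-\delta_k
\end{array}
\]
All these numbers have polynomially many bits. Let $Z$ be the random set of small items with low values. Write $\delta_S=\prod_{k\in S}\delta_k$ and $\zeta=1/(4n)$. The following estimates are checked in Appendix~\ref{app:hard}.

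\begin{claim}\label{cl:num}
\begin{enumerate}[(a)]
\item $n\delta h_i\le\zeta$ for every item $i$.
\item If $S$ is a solution, then $\delta_S>\tau$.
\item $\Prob[|Z|>K]<\tau$. If $|S|=K$ and $w(S)>W$, then $\delta_S+\Prob[|Z|>K]<\tau$.
\end{enumerate}
\end{claim}

\subsection{Principal Revenue When a Solution Exists}

\begin{lemma}\label{lem:yes}
Let $S$ be a solution. Offer only the bundle $\{A,B\}\cup S$, at price $2H+8L+1$. For small $\eps$, this menu earns at least $1/25$ of the expected welfare in every equilibrium.
\end{lemma}
\begin{proof}
If a large item is low, the bundle is worth at most $H+\ell+16L$. If all items of $S$ are low, it is worth at most $2H+8L$. Both amounts are below its price.

So, by posting the highest grid price up to $H$, a large seller earns at least $(H-\eps)(3+\delta_S)/16$, whatever the others do. For small $\eps$ this exceeds $\ell$, by Claim~\ref{cl:num}(b). Every price up to $4\ell$ earns at most $\ell$. Hence in equilibrium he charges more than $4\ell>3H/4$.

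In the same way, a seller $k\in S$ can ensure $\frac{15}{16}\phi_k(h_k-\eps)$. Every price below $15N_k-\eps$ earns less than this, so he charges at least $15N_k-\eps$.

When all items in the bundle are high, the sum of their $x_i$ is therefore at least
\[
\tfrac32H+15L-n\eps=2H+8L+4-n\eps ,
\]
and the bundle is sold. The revenue is at least $(36L-15)(1-n\delta)/16\ge2L$. The expected welfare is at most $H+16(nN+\Sigma)\le47L$.
\end{proof}

\subsection{Equilibria with Zero Revenue}\label{sec:no}

Fix an arbitrary menu $p$, and a grid that contains $\zeta$ and $\ell$. The grid then contains all multiples of $1/4$ and all item values. Every price in this subsection is a grid price.

\paragraph{Safe Profiles.}
Call a price vector $q$ \emph{safe} if $q(T)\le p(T)$ for all $T$. At a safe profile no set has positive surplus. By the tie-breaking rule, the principal earns nothing and each seller $i$ earns $R_i(q_i)$. For safe $q$, let $\tp_i(q)$ be the largest $z$ for which $(z,q_{-i})$ is safe, or $\infty$ if there is no largest one.

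\begin{claim}\label{cl:safe}
Let $q$ be safe, and let seller $i$ deviate to $z>0$. At every realization in which he sells, the vector $(z,x_{-i})$ is safe.
\end{claim}
\begin{proof}
If he sells then $x_i=z$. Sets without $i$ have nonpositive surplus. If some set had positive surplus, the buyer would therefore obtain $i$ from the principal.
\end{proof}

Call a price \emph{sensible} for seller $i$ if it lies in $[0,\ell_i]\cup[\ell_i/\phi_i,h_i]$. The function $R_i$ is nondecreasing on sensible prices. By \eqref{eq:dom}, no other price is ever better than $\ell_i$. Call a safe profile of sensible prices \emph{maximal} if no single price can be raised while keeping both properties. Every safe sensible profile can be raised to a maximal one, one seller at a time.

To verify that a maximal profile $q$ is an equilibrium, it suffices to check sensible deviations $z>\tp_i(q)$. From now on, ``deviation'' means one of these. Claim~\ref{cl:safe} has two consequences.
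\begin{enumerate}
\item[(D1)] A deviation sells only if some other item is low.
\item[(D2)] Let $q'\le q$ be safe, with $q'_A,q'_B\le\ell$. A deviation $z>\tp_i(q')$ sells only if some small item is low, since otherwise $x_{-i}\ge q'_{-i}$. It therefore earns at most $n\delta h_i\le\zeta<\ell_i$.
\end{enumerate}

\paragraph{Two Greedy Passes.}
In the first pass, start from zero prices and raise each seller's price in turn to $\min\{\ell_i,\tp_i\}$. Call the result $q^0$, and call $i$ \emph{pinned} if $q^0_i<\ell_i$. A pinned seller has $\tp_i(q^0)=q_i^0$. At any maximal $q\ge q^0$ we always have $x\ge q^0$, so no deviation of a pinned seller ever sells. At such a profile every unpinned seller earns at least $\ell_i$.

In the second pass, start from $q^0$ and visit each small seller $k$ in turn. Let $s_k$ be the current value of $\tp_k$, and consider the price
\[
\min\{15N_k+\zeta,\ s_k-N/4\}.
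\]
If it is at least $\ell_k+1$, move seller $k$ to this price and call him \emph{raised}. Otherwise leave his price unchanged. The resulting profile $\tilde q$ is safe. It is sensible because $\ell_k/\phi_k\le\ell_k+1$.

Every set $T$ containing a raised seller has $\tilde q(T)\le p(T)-N/4$; to see this, consider its last raised member. So we may add $g=N/(4n)=25(\Sigma+1)^2$ to the prices of all raised sellers at once. This gives another safe sensible profile, which we call $\hat q$.

\begin{claim}\label{cl:small}
At a maximal profile $q\ge\tilde q$, no small seller has a profitable deviation.
\end{claim}
\begin{proof}
Let an unpinned small seller $k$ deviate to $z$. By (D2) we may assume $z\le s_k$. Since $z>\ell_k$, he sells only if his own item is high. By (D1) he earns at most
\[
\phi_k\big(\tfrac{15}{16}+n\delta\big)z\le\phi_k\big(\tfrac{15}{16}z+\zeta\big).
\]
From $8N\le z\le\min\{16N_k,s_k\}$ we get
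\[
\tfrac{15}{16}z+\zeta\le\min\{15N_k+\zeta,\ s_k-N/4-1\}\le\tilde q_k .
\]
The last inequality is clear if $k$ was raised. If he was not, then $s_k-N/4<\ell_k+1=\tilde q_k+1$. So the deviation earns at most $\phi_k\tilde q_k\le R_k(q_k)$.
\end{proof}

\paragraph{The Large Sellers.}
Put $H_0=3H/4+\zeta$. This price is sensible for a large seller, because $\tau H\le\zeta$. Let $\bar q$ be the profile $\tilde q$ with both large prices replaced by $H_0$.

\begin{lemma}\label{lem:first}
If $\bar q$ is safe, there is a pure equilibrium in which the principal earns nothing.
\end{lemma}
\begin{proof}
Take a maximal $q\ge\bar q$. A large seller earns at least $H_0/4$. By (D1), a deviation earns him at most $\frac H4(\frac34+n\delta)\le H_0/4$. Claim~\ref{cl:small} covers the small sellers.
\end{proof}

\begin{lemma}\label{lem:second}
Suppose that $\bar q(T)>p(T)$, and let $S$ be the set of raised sellers in $T$. Then either $S$ is a solution, or there is a pure equilibrium in which the principal earns nothing.
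\end{lemma}
\begin{proof}
Starting from $\hat q$, raise each small price in turn as far as is safe and sensible. Call the result $q'$. For $i\in\{A,B\}$, let $s_i$ be the highest sensible price that is at most $\tp_i(q')$. By symmetry, assume $s_A\ge s_B$. Raise the price of $A$ to $s_A$, and then raise the price of $B$ as far as is safe and sensible. The resulting profile $q$ is maximal.

Suppose that $q$ is not an equilibrium. No small seller gains by deviating, by Claim~\ref{cl:small}. Neither does $A$: he is either pinned, or (D2) applies with $q'$. So $B$ is unpinned and has a profitable deviation $z>\ell$. By (D2), $z\le s_B\le q_A$.

Let $\rho$ be the probability that this deviation sells, given that both large items are high. By (D1), $\rho\le n\delta$. The deviation earns at most $z(3+\rho)/16$, and this must exceed $\ell=H(3+\tau)/16$. Since $z\le H$, it follows that
\begin{equation}\label{eq:rho}
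\rho>\tau\qquad\text{and}\qquad q_A\ge z>(1-\rho)H\ge H-\zeta .
\end{equation}
In particular $s_A\ge s_B\ge H_0$. So raising just one large price in $\tilde q$ to $H_0$ is safe. Hence $T$ contains both $A$ and $B$.

Consider a realization in which both large items are high and the deviation sells, so that $x_B=z$. By Claim~\ref{cl:safe}, $x(T)\le p(T)<\bar q(T)$. For $i\in T$ we have
\[
x_i-\bar q_i\ \ge\
\begin{cases}
H/4-2\zeta & \text{if $i$ is large},\\
g & \text{if } i\in S\setminus Z,\\
-7N_i-\zeta & \text{if } i\in S\cap Z,\\
0 & \text{if $i$ is small and not raised}.
\end{cases}
\]
The first line is \eqref{eq:rho}, and the second uses $q\ge\hat q$. The third uses $\tilde q_i\le15N_i+\zeta$, and the last uses $\tilde q_i\le\ell_i$. Now sum over $T$. Since $H/2=7L-4$ and $(n+4)\zeta<1$,
\begin{equation}\label{eq:weight}
7\sum_{k\in S\cap Z}N_k>7L-5+g\,|S\setminus Z| .
\end{equation}
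By integrality, $\sum_{k\in S\cap Z}N_k\ge KN+W$.

Suppose also that $|Z|\le K$. Since $\Sigma<N$, we must have $|S\cap Z|=K$. So $Z\subseteq S$ and $w(Z)\ge W$. Then \eqref{eq:weight} gives $g|S\setminus Z|<7\Sigma+5<g$, so $Z=S$. We have shown that
\[
\rho\le\Prob[|Z|>K]+\delta_S\cdot\ind\big[|S|=K,\ w(S)\ge W\big].
\]
As $\rho>\tau$, Claim~\ref{cl:num}(c) forces $|S|=K$ and $w(S)=W$.
\end{proof}

\subsection{Recovering a Solution from a Menu}

\begin{proof}[Proof of Theorem~\ref{thm:intro-hard}]
If a solution exists, Lemma~\ref{lem:yes} gives case (a). If none exists, Lemmas~\ref{lem:first} and~\ref{lem:second} give every menu an equilibrium with zero revenue, on every grid containing $\zeta$ and $\ell$. There are arbitrarily fine such grids, so $\opt=0$.

For the second statement, let $p$ be a menu with rational or infinite prices and $\rev(p)>0$. A \emph{demand query} takes a vector $x$ and returns a set maximizing $x(T)-p(T)$, together with its price. We recover a solution with at most $2m$ such queries.

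Run the two greedy passes using the formula $\tp_i(q)=\min_{T\ni i}(p(T)-q(T\setminus i))$. Let $U=2\max_jh_j$. For safe $q$, the maximum surplus at $(U,q_{-i})$ is $\max\{0,U-\tp_i(q)\}$. So one query gives $\min\{\tp_i(q),U\}$, which is all that either pass needs. Finish with a query at $\bar q$.

This computation agrees with the construction of Section~\ref{sec:no} on every grid that contains $\zeta$, $\ell$ and the finite prices of $p$. Since $\rev(p)>0$, some such grid has no equilibrium with zero revenue. By Lemma~\ref{lem:first}, the last query returns a set $T$ with $\bar q(T)>p(T)$. By Lemma~\ref{lem:second}, the raised sellers in $T$ form a solution. An algorithm as in the theorem would therefore solve subset sum in polynomial time.
\end{proof}

The hard markets are $(1/14,C)$-price sensitive in the sense of \cite{BCL24}, for every $C<1$. Indeed, $r_i=h_i$ and $R_i(h_i)-R_i(z)\ge(h_i-z)/14$ for all $z\le h_i$. They also satisfy (A1) with $\gamma=1/4$. So these properties alone do not allow any efficient approximation.

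\begin{remark}\label{rem:loss}
Safe profiles also show that Theorem~\ref{thm:lower}(ii) needs an additive term. Take two items, each worth $1$ with probability $2/3$ and $0$ otherwise. They are $1/3$-admissible, and $\Phi>0$. For any menu, the prices $\min\{1,p_i\}/2$, rounded down to the grid, are safe. Raise them to a maximal profile. A deviation sells only if the other item is worth zero and the new price is at most $\min\{1,p_i\}$. It earns at most $\frac29\min\{1,p_i\}$, which is not an improvement for small $\eps$. Hence $\opt=0$.
\end{remark}

\section{Conclusion and Future Work}

Single-item competitors turn a problem that a monopolist can always approximate into one that cannot be approximated efficiently within any factor, unless $\mathsf{P}=\mathsf{NP}$. When demand is uncertain enough and each item has one scale, a simple theory returns. The optimal revenue is the contestable welfare up to a constant, and discounts on small bundles attain it.

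Several questions remain. Our hard markets contain items whose values are nearly certain. We do not know whether a good approximation is possible when $a_i\le1/3$ for all items but values spread over many scales, so that (A1) fails. Our reduction also uses exponentially precise numbers, which leaves room for pseudo-polynomial or smoothed guarantees. Finally, lotteries let a leader earn revenue from even one item \cite{LS25}. It would be interesting to find a constant approximation for all independent distributions when the principal may offer lotteries over many items.

\appendix

\section{Omitted Proofs in Section~\ref{sec:lower}}\label{app:lower}

The maximizers below exist by upper semicontinuity. For finite distributions they can be found among the support points and the endpoints of the interval. We use the inequality $u^\lambda\le1-\lambda(1-u)$ for $u,\lambda\in[0,1]$.

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
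Note that $a(S)\le1/3+3\alpha<0.4$.

\emph{Steep prices.} For $0<t\le r_i$, let $P_i(t)$ be the largest maximizer of $\sqrt z\,\bF_i(z)$ on $[0,t]$. For $P=P_i(t)$, condition (A1) gives $\sqrt P\,a_i\ge\sqrt t\,\gamma a_i$. Hence
\[
\gamma^2t\le P\le t\qquad\text{and}\qquad\bF_i(P)\ge\gamma a_i .
\]
For $z\le P$ we have $R_i(z)\le R_i(P)\sqrt{z/P}$, so $P$ is $\frac12$-steep. Put $h_i=P_i(r_i)$, and note that $P_i(h_i)=h_i$. Number the items of $S$ so that $h_1\ge h_2\ge\cdots$.

\emph{Simplifying the benchmark.} Define
\[
K_i=\min_{d\ge0}\Big(d+h_i\sum_{j>i:\ h_j>d}a_j\Big).
\]
We have $V_j\le\gamma^{-2}h_j\ind[v_j>0]$. Claim~\ref{cl:kappa}(a) and a union bound give
\[
\gamma^2\Phi(S)\le\sum_ia_i\Big(K_i+h_i\sum_{j<i}a_j\Big)
=\sum_ia_iK_i+\sum_ja_j\sum_{i>j}a_ih_i .
\]
For every $d\ge0$, we have $\sum_{i>j}a_ih_i\le d+h_j\sum_{i>j:\,h_i>d}a_i$. So $\sum_{i>j}a_ih_i\le K_j$, and
\begin{equation}\label{eq:K}
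\gamma^2\Phi(S)\le2\sum_ia_iK_i .
\end{equation}

\emph{Choosing partners.} For each $i$ we find $t_i\in(0,h_i]$ and $G_i\subseteq\{j:j>i\}$ such that
\begin{equation}\label{eq:partners}
t_i\,a(G_i)\ge K_i/41\qquad\text{and}\qquad t_i\,a(G_i)\le h_j/20\ \text{ for all }j\in G_i .
\end{equation}
Let $G=\{i+1,\dots,k\}$ be the longest run with $h_i\,a(G)\le h_k/20$; it is empty if $k=i$. The first candidate for $(t_i,G_i)$ is $(h_i,G)$, with value $O_1=h_i\,a(G)$. If $k$ is the last item, then $K_i\le O_1$, and we take this candidate.

Otherwise let $j=k+1$. The second candidate is $\big(\min\{h_i,h_j/(20a_j)\},\{j\}\big)$, with value $O_2=\min\{h_ia_j,h_j/20\}$. Since $G$ is longest, $O_1+O_2\ge h_j/20$. Taking $d=h_j$ gives $K_i\le h_j+O_1\le41\max\{O_1,O_2\}$. So the candidate of larger value satisfies \eqref{eq:partners}.

\emph{The department.} Choose a set $\Lambda\subseteq S$ with
\[
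\sum_{i\in\Lambda}\ \sum_{j\in G_i\setminus\Lambda}a_ia_jt_i\ \ge\ \frac14\sum_ia_it_i\,a(G_i).
\]
A uniformly random subset achieves this in expectation, and the method of conditional expectations finds one. Set $P_i=P_i(t_i)$ for $i\in\Lambda$, and $P_j=h_j$ for $j\notin\Lambda$. For each $i\in\Lambda$ and $j\in G_i\setminus\Lambda$, offer the package $\{i,j\}$ at price $\max\{P_i,P_j\}$.

Fix such a package. The event defining $\pi_i$ requires a partner of $i$ with positive value, and likewise for $j$. So $\pi_i\le a(G_i)$ and $\pi_j\le a(\Lambda)$. We claim that
\begin{equation}\label{eq:cuts}
c_i+c_j\le0.9\min\{P_i,P_j\}.
\end{equation}
If $P_i\ge P_j$, then $c_i\le2t_i\,a(G_i)\le0.1h_j$ and $c_j\le0.8h_j$, as required.

If $P_i<P_j=h_j$, then $t_i<h_i$. So $G_i=\{j\}$ and $t_i=h_j/(20a_j)$. Thus
\[
h_j>P_i\ge\gamma^2t_i=10\alpha h_j/a_j .
\]
It follows that $j$ is the popular item. Hence $a(\Lambda)\le3\alpha$, and $a_j\le1/3$ gives $P_i\ge30\alpha h_j$. Now $c_i\le\frac23P_i$ and $c_j\le6\alpha h_j\le\frac15P_i$. This proves \eqref{eq:cuts}.

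\emph{Revenue.} Consider the event that $v_i\ge P_i$, $v_j\ge P_j$, and all other items of $S$ are worth zero. Its probability is at least $\gamma^2a_ia_j/2$. On this event the package $\{i,j\}$ has gain at least $0.1\min\{P_i,P_j\}-4\eps$, which is positive for small $\eps$. Every other package contains a worthless item and has nonpositive gain. So the buyer takes $\{i,j\}$ and pays at least $\gamma^2t_i$.

These events are disjoint for different packages. By \eqref{eq:partners} and \eqref{eq:K}, the department secures
\[
\frac{\gamma^4}{8}\sum_ia_it_i\,a(G_i)\ge\frac{\gamma^4}{328}\sum_ia_iK_i\ge\frac{\gamma^6}{656}\Phi(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $t=\min\{r_i,r_j\}$, and let $P$ maximize $z^{1/4}\bF_i(z)\bF_j(z)$ on $[0,t]$. By (A1), $P\ge\gamma^8t$. For $0<z\le P$ we have $\bF_j(z)\ge\bF_j(P)$, and therefore $R_i(z)\le R_i(P)(z/P)^{3/4}$. The same holds for $j$, so $P$ is $\frac34$-steep for both items.

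List both items at $P$, and offer the pair at $P$ as well. Then $\pi_i,\pi_j\le1/3$, so $c_i+c_j\le8P/9$. For small $\eps$, the pair is sold whenever both values are at least $P$. This has probability at least $b^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:group}]
Let $n=n_\gamma$ be the least positive integer with $(1-\gamma)^n\le\gamma^2b^2/(64n)$. Put $\eta=\gamma^2b^2/(32n)$ and $\Delta=\gamma br/8$.

\emph{List prices.} Let $P_i$ maximize $R_i(z)-\gamma R_i(r_i)z/(2r_i)$ on $[0,r_i]$. Comparing with $z=r_i$ gives $R_i(P_i)\ge(1-\gamma/2)R_i(r_i)$, and so $P_i\ge br/4$. Comparing with $z\le P_i$ shows that $P_i$ is $\lambda_i$-steep for $\lambda_i=\gamma P_i/(2r_i)$. Also $\bF_i(P_i)\ge b$.

The price $(1-\gamma/2)P_i$ has monopoly revenue at least $(1-\gamma/2)^2R_i(r_i)>(1-\gamma)R_i(r_i)$. By (A2), it sells with probability at most $1-\gamma$. Call item $i$ \emph{low} if $v_i<P_i-\Delta$. Since $\gamma P_i/2\ge\Delta$, each item is low with probability at least $\gamma$.

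\emph{The package.} Let $Y=\sum_i\min\{v_i,P_i\}$. Offer all $n$ items together at the largest price $\sigma$ with $\Prob[Y\ge\sigma]\ge\eta$. For fixed $\gamma$ and finite distributions, $\sigma$ can be found by enumeration. We have $\Prob[Y>\sigma]\le\eta$. Since $\Prob[Y\ge P_1]\ge b\ge\eta$, we also have $\sigma\ge P_1\ge br/4$.

By independence, $b\pi_i\le\Prob[Y>\sigma]\le\eta$. Hence
\[
\sum_ic_i\le\frac{2n\eta r}{\gamma b}=\frac\Delta2 .
\]
So, for small $\eps$, the package is sold whenever $Y>\sigma+\Delta$.

\emph{Probability of sale.} The probability that no item is low is at most $(1-\gamma)^n\le\eta/2$. So for some $i$, with probability at least $\eta/(2n)$, item $i$ is low and $Y\ge\sigma$. That event implies
\[
P_i+\sum_{j\ne i}\min\{v_j,P_j\}>\sigma+\Delta ,
\]
a condition that does not involve $v_i$. Therefore $\Prob[Y>\sigma+\Delta]\ge b\eta/(2n)$. The department secures $b^2\eta r/(8n)=\gamma^{O(1)}r$.
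\end{proof}

\section{Omitted Proofs in Section~\ref{sec:hard}}\label{app:hard}

\begin{proof}[Proof of Claim~\ref{cl:num}]
(a) Every value is at most $17nN$. Since $N\ge100n$, we get $n\delta h_i\le17n^2/N^3\le1/(4n)$.

(b) For a solution $S$,
\[
\delta_S=\delta^K\prod_{k\in S}(1-w_k/N)\ge\delta^K(1-W/N)>\tau .
\]

(c) A union bound gives $\Prob[|Z|>K]\le2^n\delta^{K+1}\le\delta^K/(8N)<\tau$. Now let $|S|=K$ and $w(S)\ge W+1$. Using $1-u\le1/(1+u)$ and $N\ge4(W+1)^2$,
\[
\frac{\delta_S}{\delta^K}\le\frac1{1+(W+1)/N}\le1-\frac{W+1}N+\frac{(W+1)^2}{N^2}\le1-\frac{W+3/4}N .
\]
Hence $\delta_S+\Prob[|Z|>K]\le\delta^K\big(1-(W+5/8)/N\big)<\tau$.
\end{proof}

\end{document}
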